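\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{class}{Classification of Simple Modules}
\newtheorem*{quiv}{Theorem on the Quiver Structure}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\e}{\text{ -- }}

\title{Equivariant $\D$-modules on $2\times 3\times n$ hypermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The group $\GL=\GL_2(\C)\times\GL_3(\C)\times\GL_n(\C)$ has finitely many orbits on $V=\C^2\otimes\C^3\otimes\C^n$. For every $n\geq3$ we describe the category of $\GL$-equivariant coherent $\D$-modules on $V$ by an explicit quiver with quadratic relations. Together with the known cases of matrices and of $2\times2\times n$ hypermatrices, this determines the category for every space of tensors with finitely many orbits. As an application, we find the structure of the local cohomology with support in the hyperdeterminantal hypersurfaces of formats $2\times3\times3$ and $2\times3\times4$.
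\end{abstract}
\maketitle

\section{Introduction}
Let $A$, $B$, $C$ be complex vector spaces of dimensions $2$, $3$, $n\geq3$. Put $W=A\otimes B$, $V=W\otimes C$ and $\GL=\GL(A)\times\GL(B)\times\GL(C)$. A tensor is determined up to $\GL(C)$ by the image $U$ of the associated map $C^*\to W$, and we call $k=\dim U$ its \emph{level}. The orbits of level $k\leq\min(n,6)$ thus correspond to the orbits of $\GL(A)\times\GL(B)$ on the Grassmannian $\G_k$ of $k$-planes in $W$. They are given by the Kronecker normal form (see \cite{Par}). In the list below, $w_{ij}$ is the product basis of $W$. A subscript is the dimension of the orbit in $\G_k$, and the orbit in $V$ has dimension larger by $kn$.
\begin{itemize}
\item Levels $0$ and $1$: $o=0$, $a_3=\langle w_{11}\rangle$, $a_5=\langle w_{11}+w_{22}\rangle$.
\item Level $2$: $b_2=\langle w_{11},w_{21}\rangle$, $b_3=\langle w_{11},w_{12}\rangle$, $b_5=\langle w_{11},w_{12}+w_{21}\rangle$, $b_6=\langle w_{11},w_{22}\rangle$, $b_7=\langle w_{11},w_{12}+w_{23}\rangle$, and the dense orbit $b_8$.
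\item Level $3$: $c_1=\langle w_{11},w_{12},w_{13}\rangle$, $c_4=\langle w_{11},w_{12},w_{21}\rangle$, $c_5=\langle w_{11},w_{12},w_{13}+w_{21}\rangle$, $c_6=\langle w_{11},w_{12},w_{23}\rangle$, $c_7=\langle w_{11},w_{12}+w_{21},w_{13}+w_{22}\rangle$, $c_8=\langle w_{11},w_{12}+w_{21},w_{23}\rangle$, the dense orbit $c_9$, and two more orbits of dimension five, $l=\langle w_{11},w_{12}+w_{21},w_{22}\rangle$ and $r=\langle w_{11},w_{21},w_{12}+w_{23}\rangle$.
\item Levels $4$, $5$, $6$: the annihilators $d_i=b_i^\perp$, $\bar a_i=a_i^\perp$, $\bar o=o^\perp$, where $W^*$ is identified with $W$.
\end{itemize}
On level $3$ the operation $\perp$ exchanges $l$ and $r$ and fixes the other orbits. We also write $o_k$ for the dense orbit of $\G_k$. Let $S$ be the coordinate ring of $V$ and $\D$ its Weyl algebra. Our object of study is the category $\operatorname{mod}_{\GL}(\D)$ of equivariant coherent $\D$-modules. It is known abstractly to be the category of representations of a quiver with relations \cite{Vil,LWa}, and the problem is to find the quiver and the relations.

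The spaces of tensors with finitely many orbits are the spaces of matrices and those of formats $2\times2\times n$ and $2\times3\times n$ (see \cite{Par,LP}). The problem was solved for matrices by L\H{o}rincz and Walther \cite{LWa}, for $2\times2\times2$ by Perlman \cite{Per}, and for $2\times2\times n$ by L\H{o}rincz and Perlman \cite{LP}. Related representations are treated in \cite{LRW,LWe}. We solve it for the remaining family, which to our knowledge was open for every $n\geq3$. This family contains the Vinberg representations attached to the branch nodes of $E_6$, $E_7$, $E_8$, for $n=3,4,5$.

The name of an orbit also denotes the simple module attached to its trivial local system.

\begin{class}
There are $21$, $28$, $30$, $31$ simple modules for $n=3$, $4$, $5$, $n\geq6$ respectively. Those with nontrivial local system are $b_6'$ and $d_6'$, of rank one on $b_6$ and $d_6$, and the modules $s$ and $t$ on $c_9$ given by the standard and sign representations of $\mathfrak S_3$. All simples are self-dual. The Fourier transform $\varphi$ acts on them as follows.
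\begin{itemize}
\item $n\geq6$: $\varphi(x)=x^\perp$.
\item $n=5$: $\varphi(o_k)=o_{5-k}$, and otherwise $\varphi(x)=x^\perp$.
\item $n=4$: $\varphi(o_k)=o_{4-k}$, the pairs $(a_3,d_7)$, $(b_7,s)$ are swapped, and otherwise $\varphi(x)=x^\perp$.
\item $n=3$: $\varphi(o_k)=o_{3-k}$, the pairs $(a_3,s)$, $(b_2,l)$, $(b_3,c_6)$, $(b_5,c_8)$, $(b_6,r)$, $(b_6',t)$ are swapped, and the other simples are fixed.
\end{itemize}
\end{class}

For $n=3$ the exchange of $B$ and $C$ gives a second symmetry $\tau$. It swaps the pairs $(l,b_8)$, $(b_2,a_5)$, $(c_4,b_7)$ and fixes the other simples.

We write $(x|z|y)$ for the path $x\to z\to y$ and extend this notation linearly in $z$. Linear combinations of paths carry the bilinear form for which the paths are orthonormal.

\begin{quiv}
For every $n\geq3$ we have $\operatorname{mod}_{\GL}(\D)\cong\operatorname{rep}(\mathcal Q,\N^\perp)$, with $\mathcal Q$ and $\N$ as follows.

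The quiver $\mathcal Q$ has one arrow in each direction for each of the following edges and for each of their images under $\varphi$. The \emph{horizontal} edges are
$$b_8\e b_7\e b_6\e b_5\e b_2,\qquad b_7\e b_6'\e b_3,$$
the same edges with $d$ in place of $b$ if $n\geq4$, and
$$c_8\e\{c_9,s,c_7,c_5,l,r\},\qquad c_6\e\{s,t,c_5,c_1\},\qquad c_4\e\{t,c_5,l,r\}.$$
For $n\leq6$ there are in addition:
\begin{itemize}
\item $n=6$: $o_k\e o_{k+1}$ for $0\leq k\leq5$.
\item $n=5$: $\bar a_3\e d_7\e s$.
\item $n=4$: $d_2\e l$,\ \ $d_3\e c_6$,\ \ $d_5\e c_8$,\ \ $d_6\e\{c_9,s,r\}$,\ \ $d_6'\e\{s,t\}$,\ \ $b_8\e\{s,c_7\}$.
\item $n=3$: $c_8\e b_8$,\ \ $c_5\e b_7$.
\end{itemize}

The relations $\N^\perp$ are the combinations of paths of length two orthogonal to $\N$. Here $\N$ is the smallest space that is stable under reversal of paths, under $\varphi$, and under $\tau$ if $n=3$, and that contains the following three groups of elements.

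\emph{(i)} The path $(b_8|b_7|b_6')$.

\emph{(ii)} The elements $(x|z|y)$ of the table below. For $n\leq5$ the entry in the corresponding column is added to $z$.
$$\begin{array}{l|l|c|c|c}
(x,y)&z&n=5&n=4&n=3\\ \hline
(c_9,c_5),(c_9,l),(c_9,r)&c_8&&&\\
(s,c_1)&c_6&&&\\
(s,c_7)&c_8&&b_8&\\
(c_5,c_7)&c_8&&&b_5\\
(c_5,c_1)&c_6&&&b_3\\
(l,r),(l,c_5)&c_8+c_4&&&\\
(r,c_5)&c_8+c_4&&&b_7\\
(s,c_5)&c_8-c_6&&&\\
(t,c_5)&c_6-c_4&&&-b_7\\
(c_8,c_4)&l+r+c_5&&&\\
(c_8,c_6)&s-c_5&&b_7&\\
(c_6,c_4)&t-c_5&&&\\
(c_4,c_4)&l+r+2c_5-3t&&&b_2+b_6-3b_6'\\
(c_5,c_5)&c_8+2c_4-3c_6&&&b_5+2b_7-3b_3\\
(c_6,c_6)&s+2t-3c_5+c_1&&b_7&\\
(c_8,c_8)&2l+2r+c_5+6c_9-3s-3c_7&6b_8&6a_5-3b_7&2b_8
\end{array}$$

\emph{(iii)} For $n\leq6$, the following elements.
\begin{itemize}
\item $n=6$: $(o_k|o_{k+1}|o_{k+2})$ for $0\leq k\leq4$.
\item $n=5$: $(d_8|d_7|d_6')$, $(d_8|d_7|s)$, $(\bar a_3|d_7|c_9)$, $(\bar a_3|d_7|s)$, $(d_7|s|b_7)$.
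\item $n=4$: the paths $(x|c_8|y)$ with $x\in\{d_5,c_9,s\}$, $y\in\{b_5,a_5,b_7\}$ and the paths $(x|c_6|y)$ with $x\in\{d_3,s\}$, $y\in\{b_3,b_7\}$, in both cases excluding $(x,y)=(s,b_7)$; and
\begin{gather*}
(d_8|d_7|d_6'),\ \ (d_7|d_6|r),\ \ (d_7|d_6'|t),\ \ (c_9|d_6|r),\ \ (d_2|l|b_6),\ \ (d_6'|t|b_6'),\\
(d_5|d_6-c_8|c_9),\ \ (d_5|d_6-c_8|s),\ \ (d_5|d_6+c_8|r),\ \ (d_6|d_5-c_9-s-r|c_8),\\
(d_5|d_2-c_8|l),\ \ (d_2|d_5-l|c_8),\ \ (d_3|d_6'-c_6|s),\ \ (d_3|d_6'+c_6|t),\ \ (d_6'|d_3-s-t|c_6),\\
(d_7|d_6-d_6'|s),\ \ (s|d_6-c_8|r),\ \ (b_8|s+b_7|c_6),\ \ (b_8|9s+9b_7+c_7|b_8),\ \ (s|c_8-c_6+9b_8|b_7).
\end{gather*}
\item $n=3$:
\begin{gather*}
(l|c_8|b_8),\ \ (l|c_4|b_2),\ \ (c_8|c_5|b_3),\ \ (c_8|c_5-3c_7|b_5),\ \ (c_6|c_1-3c_5|b_3),\\
(r|c_4-b_7|b_6),\ \ (r|c_4+b_7|b_6'),\ \ (c_4|c_5-r-b_6|b_7),\ \ (c_4|2c_5-b_6-3b_6'|b_7).
\end{gather*}
\end{itemize}
\end{quiv}

Thus a path of length two that does not occur in $\N$ is zero. If the part $\N(x,y)$ of $\N$ with ends $x,y$ is spanned by $\sum\lambda_z(x|z|y)$, then the paths $(x|z|y)$ are the multiples $\lambda_z$ of one nonzero element. The category is independent of $n$ exactly from $n=7$ on. It is always wild, since $c_8$ has at least six neighbors.

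The papers above work with $\D$-modules directly, through $b$-functions, characteristic cycles and witness weights, which we do not compute. We work instead with the Yoneda algebra of the simple perverse sheaves: $\N$ is the space of its quadratic relations. The weight argument that makes this possible follows \cite{BGS}, and the filtration of the Yoneda algebra by orbits is as in \cite{Kat}. The functors we use on Grassmannians come from \cite{BLM,Lus}. One of our slices is the space of binary cubics, whose $\D$-modules are studied in \cite{LRW}.

\medskip
\noindent\textbf{Organization.} Section \ref{Prelim} sets up the Yoneda algebra and the passage from $\G_k$ to $V$. Section \ref{Category} contains the proofs of the two theorems. Section \ref{Local} gives the application to local cohomology.

\section{Preliminaries}\label{Prelim}

\subsection{Equivariant $\D$-modules and the Yoneda algebra}
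Let a connected group act with finitely many orbits on a smooth variety. Equivariant coherent $\D$-modules are then the same as equivariant perverse sheaves, and the simples correspond to irreducible representations of the component groups of the stabilizers \cite[Theorem 11.6.1]{HTT}. For simples $x,y$ let $\Y^i(x,y)=\Hom(x,y[i])$ in the equivariant derived category. If $z$ is given by the local system $L$ on the orbit $O$, put
$$p_{z,x}=\sum_i\,[\mathcal H^{-\dim O-i}(x)|_O:L]\,v^i.$$
We assume the following, which is checked for our spaces in Section \ref{stalks}.
\begin{quote}
(P) Every simple is self-dual and pointwise pure, and its stalks lie in degrees congruent modulo $2$ to the dimension of its support.
\end{quote}
Choose bases of the spaces $\Y^1$ and call their elements \emph{arrows}. A path then has a value in the Yoneda algebra. Let $\N(x,y)$ be the space of combinations of paths $(x|z|y)$ with value zero. A path $(x|z|y)$ is a \emph{valley} if the orbit of $z$ lies in the boundaries of the orbits of both $x$ and $y$. A loop $(x|z|x)$ that is not a valley is a \emph{peak}. Its restriction to the orbit of $x$ is its \emph{weight}. If the local system of $x$ has rank one, this is a linear combination of characters of the stabilizer.

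\begin{lemma}\label{general}
Assume \emph{(P)}.
\begin{enumerate}
\item[(a)] The dimension of $\Y^1(x,y)$ is the coefficient of $v$ in $p_{x,y}+p_{y,x}$. The valleys are linearly independent in $\Y^2(x,y)$. If $x,y$ live on different orbits, the quotient of $\Y^2(x,y)$ by the valleys has dimension the coefficient of $v^2$ in $p_{x,y}+p_{y,x}$. If they live on the same orbit, this quotient is $\Ext^2$ of their local systems on that orbit.
\item[(b)] Let $\Omega$ be an invariant open set containing the orbits of $x$ and $y$. Deleting the paths through vertices outside $\Omega$ maps $\N(x,y)$ isomorphically onto the corresponding space for $\Omega$.
\item[(c)] The category of equivariant perverse sheaves is the category of finite-dimensional representations of the quiver of arrows, with relations $\N^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter by orbits. An orbit $j:O\to X$ with stabilizer $K$ contributes $\Hom^\bullet(j^*x,j^!y)$ to $\Y^\bullet(x,y)$. This is the space of $K/K^\circ$-invariants in the tensor product of $H^\bullet(BK^\circ)$, the dual of the stalk of $x$, and the costalk of $y$. By (P) all contributions have the same parity, so the connecting maps vanish. An orbit in both boundaries contributes first in degree two, through the product of the two pieces of degree one, and its valleys form a basis of this contribution. This proves (a). It also shows that the valleys outside $\Omega$ are a basis of the kernel of the restriction of $\Y^2(x,y)$ to $\Omega$, which gives (b).

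The category is that of modules over a basic finite-dimensional algebra $\Lambda$ \cite[Theorem 3.4]{LWa}. We have $\Ext^1_\Lambda=\Y^1$, and $\Ext^2_\Lambda$ embeds in $\Y^2$ \cite[3.1.17]{BBD}. Pass to a finite field as in \cite[\S6.1]{BBD}. By (P) and the filtration above, Frobenius acts on $\Y^i$ with weight $i$. It induces an automorphism of $\Lambda$, which we may take to fix the vertex idempotents. Sorting its generalized eigenspaces by weight grades $\Lambda$, with generators in degree one and minimal relations in degree two. The relations of a quadratic algebra are the annihilator of the kernel of $\Ext^1\otimes\Ext^1\to\Ext^2$. This proves (c).
\end{proof}

In particular, $\N(x,x)$ is isomorphic to the space of linear relations among the weights of the peaks at $x$. By (P) we can shift all simples into even degrees, so no Koszul signs occur. Verdier duality gives an anti-involution $*$ of the Yoneda algebra, and we choose opposite arrows to be adjoint. Rescaling an edge means multiplying both of its arrows by the same scalar.

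\subsection{Costalks}
Let $p$ be a point, $T$ a maximal torus of its stabilizer, and $N$ a $T$-stable transversal slice. Let $K_p(x)$ be the $T$-equivariant costalk at $p$ of $x|_N$. It is a free $H^\bullet_T$-module whose graded rank is the stalk polynomial of $x$ at $p$. The Yoneda algebra acts on $\bigoplus_xK_p(x)$. The map from costalk to stalk gives a symmetric bilinear form for which $*$ is the adjoint, and we call the value of the associated quadratic form the \emph{norm}.

For the direct image of the constant sheaf from a smooth variety proper over $N$, the module $K_p$ is the equivariant homology of the fiber with its intersection form. In particular, the constant sheaf on a linear subspace has one generator, whose norm is the product of the weights of the subspace. If $x$ lives on the orbit of $p$ and has rank one, we regard paths starting at $x$ as vectors in $K_p$. For $y$ on a larger orbit, this embeds $\Y^2(x,y)/(\text{valleys})$ in $K_p(y)$.

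\subsection{Sheaves on Grassmannians}
We write $v$ for the shift by one and put $[m]=v^{m-1}+v^{m-3}+\dots+v^{1-m}$. For a semisimple complex $M$ on $\G_k$, define $\E^{(i)}M$ on $\G_{k-i}$ by pulling back to the two-step flag variety, shifting by the relative dimension, and pushing forward. Define $\F^{(i)}M$ on $\G_{k+i}$ in the same way. The operation $\perp$ exchanges $\E$ and $\F$. On isomorphism classes one has \cite{BLM}
\begin{equation}\label{sl2}
\E^2=[2]\E^{(2)},\qquad \F^2=[2]\F^{(2)},\qquad \E\F-\F\E=[6-2k]\quad\text{on }\G_k.
\end{equation}

Let $V_k\subset V$ be the locus of level $k$. Equivariant sheaves on $V_k$ are equivariant sheaves on $\G_k$ for the action of one more connected group, which acts trivially and has reductive part $\GL_{n-k}$. So the simples of level $k$, and the arrows between them, are those of $\G_k$. A combination of paths within level $k$ vanishes on $V_k$ if and only if it vanishes on $\G_k$.

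Let $U_k$ be the tautological bundle. Define $I_k(M)$ by pulling $M$ back to the subbundle $U_k\otimes C$ of $\G_k\times V$, shifting by $kn$, and pushing forward to $V$. This is a semisimple complex by the decomposition theorem. Base change gives
\begin{equation}\label{stalk}
I_k(M)|_{V_{k-i}}=v^{i(n-k+i)}\,\E^{(i)}M .
\end{equation}
The Fourier transform commutes with proper direct image on the base and sends a subbundle to its annihilator. Hence, functorially in $M$,
\begin{equation}\label{fourier}
\varphi\, I_k(M)\cong I_{6-k}(M^\perp).
\end{equation}
Restriction from $U_k\otimes C$ to $U_{k-1}\otimes C$ gives a natural transformation $\theta:I_k(M)\to v^{n-k+1}I_{k-1}(\E M)$, which is the isomorphism \eqref{stalk} on $V_{k-1}$. There $\theta\theta^*$ is the Euler class
\begin{equation}\label{euler}
\theta\theta^*=\textstyle\prod_{i=1}^{n-k+1}(\xi-\gamma_i),
\end{equation}
where $\xi=c_1(U_k/U_{k-1})$ and the $\gamma_i$ are the Chern roots of the kernel of $C^*\to W$.

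The simples $o_k$ are those of the determinantal varieties. For $n\leq6$ we have $\varphi(o_k)=o_{n-k}$ (see \cite{Rai,LWa}). The standard small resolution shows that $o_k|_{V_{k-i}}$ is a sum of shifts of the constant sheaf, the lowest being $v^{i(i+6-n)}$.

\begin{lemma}\label{level}
\emph{(a)} If $y$ has smaller level than $x$, the paths $(x|z|y)$ with $z$ on the level of $y$ are linearly independent.

\emph{(b)} Suppose that $I_k(x)$ is simple on the levels $\geq k-1$, and that $y$ is a neighbor of $x$ of level $k-1$. Then $\sum\gamma_i$ has nonzero coefficient in the weight of $(y|x|y)$.
\end{lemma}

\begin{proof}
By \eqref{stalk}, the restriction of $x$ to a lower level is a semisimple complex, and the arrows $x\to z$ restrict to projections onto distinct summands. This gives (a). In (b) the arrow is $\theta$ followed by the projection $\pi$ onto an extreme summand $v^{k-n}y$ of $\E x$. By \eqref{euler} the coefficient is $-\pi\xi^{n-k}\pi^*$, which is nonzero by the relative hard Lefschetz theorem.
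\end{proof}

\section{The category $\operatorname{mod}_{\GL}(\D_V)$}\label{Category}

\subsection{Component groups for the orbits}
View a tensor as a representation of the Kronecker quiver. Its stabilizer in $\GL(B)\times\GL(C)$ is the group of units of an algebra, hence connected. The image of the full stabilizer in $\GL(A)$ consists of the elements that preserve the set of eigenvalues of the pencil, labelled by their Jordan types. There are at most three eigenvalues. The image is disconnected only when there are two with the same label, which happens for $b_6$ and $d_6$, or three, which happens for $c_9$. The component groups are $\mathbb Z/2$, $\mathbb Z/2$ and $\mathfrak S_3$. This gives the list of simples and their self-duality.

\subsection{Stalks of the simple modules}\label{stalks}
For flags $A_1\subset A$ and $B_1\subset B_2\subset B_3=B$, write $(ij)=A_1\otimes B_i+A\otimes B_j$. Each condition in the tables below defines a smooth projective variety. Its points consist of $U$, the members of the flags that are needed, and a $2$-plane $U'$ where one appears. We use the same symbol for this variety and for the self-dual direct image of its constant sheaf on $\G_k$.

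The fibers are found by linear algebra from the representatives in the introduction. They are paved by affine spaces, and the tables give their Poincar\'e polynomials in $q=v^{-2}$. The summands then follow from the decomposition theorem. On level $2$:
$$\begin{array}{l|l|ccccc}
&\text{summands}&b_7&b_6&b_5&b_3&b_2\\ \hline
(10)\subset U&b_7&1&2&1&1+q&1+q\\
U\subset(22)&b_6&&1&1&1&1+q\\
U\subset(21)&b_6+b_6'+b_2&&2&1&1+q&(1+q)^2\\
(10)\subset U\subset(31)&b_5+b_3&&&1&1+q&1+q
\end{array}$$
On level $3$, with $f=1+q+q^2$:
{\footnotesize
$$\begin{array}{l|l|cccccccc}
&\text{summands}&c_9&c_8&c_7&c_6&c_5&l,r&c_4&c_1\\ \hline
Z':(10)\subset U&c_9+s&3&2&1&2+q&1+q&1+q&1+2q&f\\
Z:(10)\subset U\subset(32)&c_8+c_6&&1&1&1+q&1+2q&1+q&1+3q&(1+q)f\\
(20)\subset U&c_6&&&&1&1&&1&f\\
(20)\subset U\subset(32)&c_5+c_1&&&&&1&&1&f\\
U'\subset(21)\cap U&c_9+2s+t+l+r&6&3&1&3+3q&1+2q&(1+q)^2&1+4q+3q^2&(1+q)f\\
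(10)\subset U'\subset(21)\cap U,&&&&&&&&&\\
\qquad U\subset(32)&c_7+2c_5+l+r+c_1&&&1&&1+2q&1+q&1+4q&(1+q)f
\end{array}$$}%
The orbits $b_2,b_3,c_1,c_4$ are closed, and $l\cup c_4$ and $r\cup c_4$ are closed and smooth. It follows that $c_7$ is a shifted constant sheaf on its closure, and that the sums $\sum_{z\neq x}p_{z,x}z$ are
\begin{equation}\label{KL}
\begin{aligned}
s:&\quad vc_8+(v^3+v)c_6+v^2(c_5+l+r)+2v^3c_4+(v^6+v^4)c_1,\\
c_8:&\quad vc_7+v^2c_6+(v^3+v)(c_5+l+r)+(v^4+2v^2)c_4+(v^7+v^5+v^3)c_1,\\
c_6:&\quad vc_5+v^2c_4+(v^5+v^3+v)c_1,\\
t:&\quad vc_6+vc_4+v^2c_1,\qquad\qquad c_5:\quad vc_4+(v^4+v^2)c_1 .
\end{aligned}
\end{equation}
On level $1$ both orbit closures are smooth, and the levels above $3$ follow by $\perp$. The coefficients of $v$ give exactly the horizontal edges of the theorem.

\begin{lemma}\label{EF}
We have $\F o=a_5$, $\F a_3=b_7$, $\F a_5=[2]b_8$, $\E a_3=([4]+[2])o$, $\E a_5=[6]o$, and
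$$\begin{array}{c|l|l}
x&\F x&\E x\\ \hline
b_2&r&a_3\\
b_3&c_6&[2]a_3\\
b_5&c_8&[2](a_3+a_5)\\
b_6&c_9+s+l&[3](a_3+a_5)\\
b_6'&s+t&([3]+1)a_3+a_5\\
b_7&[2](c_9+s)&[4]a_3+([4]+[2])a_5\\
b_8&[3]c_9&[5]a_5
\end{array}\qquad
\begin{array}{c|l}
x&\E x\\ \hline
c_9&[4]b_8\\
s&[2]b_8+[3]b_7\\
t&b_7+[2]b_6'\\
c_8&([3]+1)b_8+[2](b_7+b_5)\\
c_6&[2](b_7+b_3)\\
l&[2]b_6\\
r&b_7+[2]b_2
\end{array}$$
Moreover $\E c_1=b_3$, $\E c_4=b_6+b_6'+b_2$, $\E c_5=b_7+b_5+b_3$ and $\E c_7=[2]b_8+b_5$. The values of $\E$ on higher levels follow from those of $\F$ by $\perp$.
\end{lemma}

\begin{proof}
The values on the $o_k$, $a_3$, $b_2$, $b_3$, $c_1$, $c_4$ are immediate from the varieties above, and those on $b_7=\F a_3$ follow from \eqref{sl2}.

Apply $\F$ to the last three varieties of level $2$. The first result has the same fiber polynomials as $Z'$, with an extra $q^2$ over $l$ and $c_4$. The second is the fifth variety of level $3$. The third has the same fiber polynomials as $Z$. This gives the column $\F x$.

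Next, $\E b_6$ is $[3]$ times the variety of lines in $(22)$, which is $a_3+a_5$. Similarly $\E(b_6+b_6'+b_2)$ is $[2]$ times the variety of lines in $(21)$. The latter variety and $\E(b_5+b_3)$ both have fiber polynomials $1+q$ over $a_5$ and $1+3q+2q^2$ over $a_3$, so both equal $[2](2a_3+a_5)$.

The right-hand table now follows from $\E\F=\F\E+[2]$ on $\G_2$. Finally, $\E(c_5+c_1)$ has fiber polynomials $1$, $2$, $1+q$, $1+2q+2q^2$, $(1+q)^2$ over $b_7,b_6,b_5,b_3,b_2$. The closure of $c_7$ is the locus where the determinant of the pencil is a cube. So the fibers of $\E c_7$ are $\PP^1$ over $b_8,b_7,b_6$, are $\PP^2$ over $b_5,b_3$, and are $\PP^3$ over $b_2$.
\end{proof}

The pavings give (P) on each $\G_k$. Lemma \ref{EF} and \eqref{stalk} then give (P) on $V$. In particular, an edge joins orbits whose dimensions have opposite parity.

\subsection{The Fourier transform and the arrows}
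\begin{prop}\label{arrows}
The action of $\varphi$ and the quiver $\mathcal Q$ are as stated in the introduction. Furthermore:
\begin{itemize}
\item For $n\geq5$ all $I_k(x)$ with $k\leq n$ are simple, except that $I_k(o_k)=o_k+o_{k-1}$ for $n=5$ and $k\geq1$.
\item For $n=4$ we have $I_3(c_9)=c_9+a_5+[2]b_8$, $I_3(s)=s+b_7$ and $I_3(c_8)=c_8+b_8$. The other $I_3(x)$ are simple, and so is $I_4(x)$ for $x\neq d_7,d_8$.
\item For $n=3$, up to summands that are shifts of $b_7,b_8,a_5$, we have $I_3(x)=x$ for $x=c_1,c_4,c_5,c_7$, and $I_3(x)=x+\varphi(x^\perp)$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
Put $N=n-k+1$, and note that $v^N[m]=[m-N]+v^m[N]$. By \eqref{stalk}, a term $[m]y$ of $\E x$ contributes a summand $[m-N]y$ to $I_k(x)$ if $m>N$. It contributes $v^{|m-N|+1}y$ and higher terms to $x|_{V_{k-1}}$. So it gives an edge exactly when $m=N$.

\emph{The case $n\geq5$.} The shifts in $\E^{(i)}x$ are bounded by the fiber dimension $i(6-k)$. Hence the exponents in \eqref{stalk} are at least $i(n-6+i)$, which is at least $2$ for $i\geq2$. All claims now follow from the rule above, Lemma \ref{EF} and \eqref{fourier}.

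\emph{The case $n=4$.} The summands of $I_1(a_3)$ are $a_3$ and possibly $o$, and its Fourier transform restricts to $\E\bar a_3=d_7$ on $V_4$. So $\varphi(a_3)=d_7$, and $\varphi$ sends the levels $\leq1$ to $\{d_8,d_7,c_9\}$. For $b$ of level $2$, the summands of $I_2(b)$ other than $b$ have level $\leq1$. Hence any summand of $I_4(b^\perp)$ outside $\{d_8,d_7,c_9\}$ is $\varphi(b)$. This gives $\varphi(b)=b^\perp$ for $b\neq b_7,b_8$, and $\varphi(b_7)=s$. The rule above gives the summands of level $2$ of each $I_3(x)$, and \eqref{fourier} gives those of level $\leq1$. It follows that $\varphi(x)=x^\perp$ for the remaining $x$ of level $3$, and that the decompositions are as stated.

On $V_2$ the complex $I_4(x)$ restricts to $v^4\E^{(2)}x$. For $x=d_2,d_3,d_5,d_6,d_6',d_7$, the complex $\E^{(2)}x$ is respectively
\begin{equation}\label{E2}
b_6,\quad b_7+b_3,\quad[2]b_8+b_7+b_5,\quad[3]b_8+[2]b_7+b_2,\quad b_8+[2]b_7+b_6',\quad[2][3]b_8+[3]b_7 .
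\end{equation}
The only resulting term linear in $v$ is $vb_8$ for $x=d_7$, and it belongs to the summand $s$ of $I_4(d_7)$. So no edge joins the levels $4$ and $2$, and the rule above gives all edges among the levels $\geq2$. Up to $\varphi$, any other edge would join $\{d_8,d_7,c_9\}$ to $\{o,a_3,a_5\}$. The stalks of $d_8$ and $c_9$ exclude all such pairs up to $\varphi$ except $(d_7,a_3)$, which is excluded by parity.

\emph{The case $n=3$.} In the same way, $\E^{(2)}\bar a_3=c_9+s$ gives $\varphi(a_3)=s$. For $b\neq b_7,b_8$ of level $2$, we find that $\varphi(b)$ is the summand of $\E(b^\perp)$ other than $c_9$ and $s$. The remaining simples are $c_1,c_4,c_5,c_7,b_7$. For each of the first four, $I_3(x)$ is stable under $\varphi$ and contains none of the other four as a summand. So all five are fixed. The decompositions follow as for $n=4$. The simples of odd dimension have level $\geq2$ and are permuted by $\varphi$. So up to $\varphi$ every edge has both ends of level $\geq2$, and the rule above applies.
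\end{proof}

This completes the proof of the Classification of Simple Modules. By Lemma \ref{general}(c), it remains to compute $\N$.

\subsection{The relations on $\G_3$}
Write $e_y=(c_8|y|c_8)$, $f_y=(c_6|y|c_6)$ and $g_y=(c_4|y|c_4)$, and abbreviate $c_i$ to $i$ in subscripts. Let $\alpha_i$ and $\beta_j$ be the weights of $A$ and $B$, and put $\alpha=\alpha_2-\alpha_1$. The \emph{natural} arrows from $c_8$ and $c_6$ to $c_9$ and $s$ are the components of the Gysin map of $Z\to Z'$. Let $D\subset Z$ be the divisor on which the determinant has a triple root. The natural arrow $c_8\to c_7$ is restriction to $D$ followed by the direct image to the closure of $c_7$.

\begin{prop}\label{G3}
For a suitable choice of arrows on $\G_3$, the space $\N$ is spanned by the elements in the first two columns of the table in \emph{(ii)} and their reverses. In this choice, the arrows $c_8\to s$, $c_8\to c_7$, $c_6\to s$ are $\sqrt2$ times the natural ones up to sign, and $c_8\to c_9$ is $1/\sqrt2$ times the natural one.
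\end{prop}

\begin{proof}
By Lemma \ref{general}(a) and \eqref{KL}, $\Y^2$ vanishes for $(c_9,c_5)$, $(c_9,l)$, $(c_9,r)$, $(s,c_7)$, $(s,c_1)$. All paths for $(c_9,s)$, $(s,t)$, $(t,l)$, $(t,r)$, and all loops at $c_9,s,t$, are valleys. The path $(c_9|c_8|c_7)$ is a restriction map of constant sheaves, so it is nonzero. The other pairs are treated in four steps.

\emph{Step 1: the slice at $l$.} The determinant identifies this slice with the space of binary cubics, with weights $\eta_i=\eta_0+i\alpha$ for $0\leq i\leq3$. The varieties $Z'$, $Z$, $D$ become the vector bundles over $\PP^1$ of cubics with a given simple, double or triple root. Their weights are the first three, two and one of the $\eta_i$. On $K_l(c_8)=H^\bullet_T(\PP^1)$, integration is $\partial g=(g-\bar g)/\alpha$, where $\bar\eta_i=\eta_{3-i}$. We have $D=c_7+l$ here, which provides an arrow $c_8\to l$. Since $\partial\eta_3=3=-\partial\eta_0$, these arrows satisfy
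\begin{equation}\label{cubic}
e_9+e_s=\eta_2,\qquad e_7+e_l=\eta_1,\qquad e_9(g)=\tfrac13\eta_2\eta_3\,\partial g,\qquad e_l(g)=-\tfrac13\partial(\eta_0\eta_1g).
\end{equation}
The Leibniz rule gives $e_9+e_l=\frac23(\eta_1+\eta_2)$. So the only linear relation among the four operators is
\begin{equation}\label{cubrel}
e_9+e_l=2(e_s+e_7).
\end{equation}
The peaks $e_9$ and $e_s$ have weights $\frac23\eta_2$ and $\frac13\eta_2$, so $\dim\N(c_8,c_8)=1$. The peak at $c_7$ has weight $\eta_1\neq0$, and the peak at $l$ has weight $\frac23(\eta_0+\eta_3)\neq0$.

The vector $(l|c_8)$ is a multiple of $[\PP^1]$. Its image in $K_l(Z')$ is nonzero and has no component in $c_9$, so $(l|c_8|s)\neq0$. Its image in $K_l(c_7)$ is a nonzero multiple of $D\cdot[\PP^1]=\partial\eta_1\neq0$. The same statements hold for $r$, by $\perp$. In the same way, $(c_5|c_8|c_7)$ is the intersection number of $D$ with a combination of curves in the fiber of $Z$ over $c_5$. The line bundle of $D$ depends only on $(U,A_1)$, which is constant on that fiber. Hence $(c_5|c_8|c_7)=0$.

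\emph{Step 2: the arrows at $c_6$.} The slice at $c_4$ has weights
$$\chi_l=\alpha+\beta_2-\beta_1,\quad\chi_r=\alpha+\beta_3-\beta_2,\quad\chi_5=\beta_3-\beta_1-\alpha,\quad\chi_6=\chi_5+\alpha,\quad\chi_6+\alpha .$$
The first three are independent, and $3\chi_6=\chi_l+\chi_r+2\chi_5$. The closures of $l,r,c_5$ meet the slice in the first three axes, and the closure of $c_6$ meets it in the $(\chi_5,\chi_6)$-plane. We take Gysin maps as the arrows $c_4\to l,r,c_5$ and $c_5\to c_6$. Then $g_y=\chi_y$ for $y=l,r,c_5$. The vector $\omega=(c_4|c_5|c_6)$ generates $K_{c_4}(c_6)$, it has norm $\chi_5\chi_6$, and $f_5\omega=\chi_6\omega$.

The slice at $b_3$ in the closure of $b_6$ is $\mathfrak{sl}_2$, scaled with weight $\alpha$, and $b_6'$ is the sign summand of its Grothendieck resolution. So we may normalize $(b_3|b_6'|b_3)=\alpha$. Applying $\F$ to the arrow $b_3\to b_6'$ gives arrows $c_6\to s,t$ whose two loops add up to $\alpha$. Over $c_9$ we have $\F b_6'=\bigwedge^2\C^3$, and near $c_6$ the arrow singles out one standard basis vector. Its projections to $s$ and $t$ have squared lengths $\frac23$ and $\frac13$. After rescaling by $\sqrt3$ and $\sqrt{-3}$ we get
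\begin{equation}\label{fst}
f_s-f_t=3\alpha,\qquad\text{and $f_s$, $f_t$ have weights $2\alpha$, $-\alpha$.}
\end{equation}
The slice at $c_6$ is again $\mathfrak{sl}_2$, and there $Z\to Z'$ is the inclusion of the Springer resolution in the Grothendieck resolution. So the natural loop through $s$ has weight $\alpha$, as claimed.

On $K_{c_4}(c_6)$, the loop $f_t$ is a linear form congruent to $-\alpha\equiv\chi_5$ modulo $\chi_6$. As $K_{c_4}(t)$ has rank one, it follows that $(c_4|t|c_6)\neq0$. We scale the arrow $c_4\to t$ so that $(c_4|t|c_6)=\omega$. Taking norms gives $g_tf_t=\chi_5\chi_6$. Therefore
$$f_t=\chi_5,\qquad g_t=\chi_6,\qquad f_s=\chi_l+\chi_r\qquad\text{on }K_{c_4}.$$
This gives the rows $(c_6,c_4)$ and $(c_4,c_4)$. It also gives the row $(t,c_5)$: the space $\Y^2(c_5,t)$ is spanned by the valley, and both paths send $(c_4|c_5)$ to $\chi_5(c_4|t)$. By \eqref{fst} and the values just found, $\N(c_6,c_6)$ is spanned by $f_s+2f_t-3f_5+\lambda f_1$ for some $\lambda$.

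The variety $\{(20)\subset U\subset(32)\}=c_5+c_1$ is a divisor in $\{(20)\subset U\}=c_6$, with constant normal weight $\alpha$ on the fiber $\PP^2$ over $c_1$. The vector $(c_1|c_6)$ is $[\PP^2]$. Its restriction to the divisor is $\alpha[\PP^2]$, which lies in the summand $c_1$. Hence $(c_1|c_6|c_5)=0$. So $f_5$ and $f_s$ kill $(c_1|c_6)$, while $f_t$ multiplies it by $-3\alpha$. It follows that $(c_1|c_6|t)\neq0$, that $(c_1|c_6|c_1)\neq0$, and that $\lambda\neq0$. We rescale to $\lambda=1$.

\emph{Step 3: the arrows from $c_8$ to $l,r,c_5$.} For $y=l,r,c_5$ put $\omega_y=(c_4|y|c_8)$. By \eqref{KL} these vectors lie in a space of dimension two, so there is a nontrivial relation $\sum\lambda_y\omega_y=0$. We have $\omega_5\neq0$, because the two lines in the fiber of $Z$ over $c_5$ specialize to two of the three lines over $c_4$. So $\lambda_l$ or $\lambda_r$ is nonzero.

For distinct $y,y'$ among these three vertices, $\Y^2(y,y')$ is spanned by the valley, so $(y|c_8|y')=\kappa_{yy'}(y|c_4|y')$. Let $\delta_y$ be the linear form by which $(y|c_8|y)$ acts on $K_{c_4}(y)$. Pairing the relation with $\omega_l$ gives
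$$\lambda_l\delta_l+\lambda_r\kappa_{lr}\chi_r+\lambda_5\kappa_{l5}\chi_5=0 .$$
By Step 1, modulo $\chi_l$ the form $\delta_l$ is a nonzero multiple of $\eta_0+\eta_3\equiv\chi_5+\chi_r$. The same holds with $l$ and $r$ exchanged. Hence all $\lambda_y$ are nonzero. Once we scale them to $1$, all $\kappa_{yy'}$ are equal and nonzero, and a common rescaling makes them $-1$. Then
$$\delta_l=\chi_r+\chi_5,\qquad\delta_r=\chi_l+\chi_5,\qquad\delta_5=\chi_l+\chi_r .$$
The Gram determinant of $\omega_l,\omega_r$ is nonzero, so they are independent over $H_T^\bullet$. This proves the rows $(l,r)$, $(l,c_5)$, $(r,c_5)$, $(c_8,c_4)$. The three loops at $c_5$ act by $\delta_5,\chi_5,\chi_6$, and $\Y^2(c_5,c_5)$ acts faithfully, which proves the row $(c_5,c_5)$. Note that $e_l$ is now $\frac32$ times the operator in \eqref{cubic}.

\emph{Step 4: the arrow $c_8\to s$.} We start from the natural arrow. The vector $(c_4|c_5|c_6|s)$ has norm $\chi_5\chi_6(\chi_l+\chi_r)\neq0$, and $\dim\Y^2(c_5,s)=1$. So $(c_5|c_8|s)=\kappa(c_5|c_6|s)$ for some $\kappa$.

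On the slice at $c_6$, the sheaf $s$ is the sum of a constant sheaf and the sign summand. The arrow from $c_8$ lands in the first and the arrow from $c_6$ in the second. So $(c_6|s|c_8)$ is a multiple $\kappa'$ of the valley $(c_6|c_5|c_8)$. Computing the pairing of $(c_4|c_5|c_6|s)$ with $(c_4|c_5|c_8|s)$ in the two possible ways gives $\kappa'=\kappa$. We obtain
$$e_9\omega_5=e_7\omega_5=0,\quad e_l\omega_5=-\chi_5\omega_l,\quad e_r\omega_5=-\chi_5\omega_r,\quad e_5\omega_5=(\chi_l+\chi_r)\omega_5,\quad e_s\omega_5=\kappa^2\chi_6\omega_5 .$$
By \eqref{cubrel}, the space $\N(c_8,c_8)$ is spanned by an element $3e_9+2e_l-6e_s-6e_7+\mu_re_r+\mu_5e_5$. Applying it to $\omega_5=-\omega_l-\omega_r$ gives $\mu_r=2$ and $2\chi_5+\mu_5(\chi_l+\chi_r)=6\kappa^2\chi_6$. Hence $\mu_5=1$ and $\kappa^2=\frac12$. Divide the arrow $c_8\to s$ by $\kappa$, and rescale the arrows to $c_7$ and $c_9$ as in the statement. This gives the rows $(s,c_5)$, $(c_8,c_6)$, $(c_8,c_8)$ and completes the proof.
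\end{proof}

\begin{lemma}\label{sym}
After changing the identifications $x^\perp\cong x$, $l^\perp\cong r$, $r^\perp\cong l$ by scalars, and multiplying by a common scalar in degree one, the functor $\perp$ permutes the arrows of Proposition \ref{G3}.
\end{lemma}

\begin{proof}
The list in Proposition \ref{G3} is symmetric in $l,r$. So $\perp$ is the permutation of arrows composed with multiplication by scalars $\epsilon(x,y)$ that preserve $\N$. The four relations among loops force $\epsilon(x,y)\epsilon(y,x)$ to be the same for all edges, and we normalize it to $1$. The two-term relations then force the product of the scalars around each square to be $1$. The squares generate the cycles of the graph, so $\epsilon$ is a coboundary.
\end{proof}

For each $n$ we apply $I_3$ to these arrows and take components with respect to Proposition \ref{arrows}. By \eqref{fourier} and Lemma \ref{sym}, the functor $\varphi$ permutes these components. We also apply $I_3$ to a relation and take its component between two simple summands $x,y$. The result is a relation among paths through the unshifted summands. Indeed, a shifted summand $z$ contributes only through a map of degree $\leq0$, and such a map vanishes if $z\neq x,y$.

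\subsection{The quiver structure for $n=3$}\label{n3}
Take the components just described as the arrows that do not meet $b_7,b_8,a_5$. They are the arrows of level $3$ and their images under $\varphi$, so they are nonzero. Taking components of the relations gives the table (ii) and its image under $\varphi$, up to paths through $b_7,b_8,a_5$. The loops at $c_8$ and $c_6$ also give $(c_8|c_5-3c_7|b_5)$ and $(c_6|c_1-3c_5|b_3)$.

Consider the subgraph on the vertices fixed by $\tau$. Its cycles are generated by the squares for the pairs $(s,c_5)$, $(a_3,c_5)$, $(c_7,c_5)$, $(c_1,c_5)$, and each of these carries a two-term relation. The involution $\tau$ fixes the loop at $c_9$, which is the class of a $\tau$-stable divisor. So the argument of Lemma \ref{sym} lets us assume that $\tau$ fixes the arrows of this subgraph. We define the arrows at $b_7,b_8,a_5$ as the $\tau$-images of those at $c_4,l,b_2$.

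By Lemma \ref{general}(b), for $x,y$ of level $3$ the space $\N(x,y)$ has the same dimension as on $\G_3$, which is at most one. Comparing a generator with its image under $\tau$ gives the terms through $b_7$ and $b_8$ in the table. The same argument applies to the images under $\varphi$. The rows $(r,c_5)$, $(t,c_5)$, $(c_5,c_5)$ then show that $\varphi$ permutes the arrows from $b_7$ to $c_5,r,t,b_6,b_6'$, up to rescaling the identification $\varphi(b_7)\cong b_7$.

Up to $\varphi$, $\tau$ and reversal, the remaining pairs with a common neighbor are
$$(l,b_8),\ (l,b_2),\ (l,b_6'),\ (c_8,b_3);\qquad(c_8,b_5),\ (c_6,b_3);\qquad(l,b_6),\ (r,b_6),\ (r,b_6'),\ (t,b_6'),\ (c_4,b_7).$$
For the first four, $\Y^2=0$, since $l|_{V_2}=v^2b_6$ and $c_8|_{V_2}=(v^3+v)b_8+v^2(b_7+b_5)$.

For the next two we have one relation, and we must show that the paths are nonzero. By Lemma \ref{level}(b), the loop $(b_5|c_5|b_5)$ has nonzero weight. So $(b_5|c_5|c_8|c_7)=-(b_5|c_5|b_5|c_7)$ is nonzero in $K_{b_5}$. The same argument applies to $(b_3|c_5|c_6|c_1)$.

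For the last five we use the slice at $b_6$. It consists of the pencils
$$\begin{pmatrix}X&0&p_1Y\\0&Y&p_2X\\p_1'Y&p_2'X&m_1X+m_2Y\end{pmatrix},$$
where $X,Y$ is a basis of $A$. The coordinates $p_i,p_i'$ have independent weights $\pi_i,\pi_i'$. The closure of $c_4$ is the union of the two $p$-axes, that of $b_7$ is the union of the two $p'$-axes, and that of $l$ is the $(p_1,p_2)$-plane. The closure of $c_5$ is the union of the planes $(p_i,p_i')$, and that of $r$ is the union of the planes $(p_1,p_2')$ and $(p_2,p_1')$. Each of these simples is the direct sum of the constant sheaves on the components.

The arrows $c_4\to l,r,c_5$ are Gysin maps. Let $u_1,u_2$ be the generators of $K_{b_6}(c_4)$, of norms $\pi_1,\pi_2$. Then
$$(b_6|c_4)=\mu(u_1+u_2)/\sqrt2,\qquad(b_6'|c_4)=\mu'(u_1-u_2)/\sqrt2$$
for nonzero scalars $\mu,\mu'$. In particular $(b_6|c_4|l)\neq0$. Since $\tau$ exchanges $p$ and $p'$, the arrow between $b_7$ and $y$ is given by the same formula as that between $c_4$ and $y$, up to a sign $\epsilon_y$. Restricting the relations $(b_6|b_5+c_4+b_7|c_5)$ and $(b_6'|b_3-c_4-b_7|c_5)$ to the slice gives $\epsilon_{b_6}=\epsilon_{b_6'}=-\epsilon_{c_5}$.

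Put $\sigma=\epsilon_r\epsilon_{b_6}$ and $\langle y\rangle=(c_4|y|b_7)$. The valleys $\langle b_6\rangle$, $\langle b_6'\rangle$ are a basis of $\Y^2(c_4,b_7)$. Composing Gysin and restriction maps of coordinate subspaces gives
\begin{equation}\label{sl}
\begin{gathered}
(b_6|c_4-\sigma b_7|r)=0,\qquad(b_6'|c_4+\sigma b_7|r)=0,\\
\langle c_5\rangle=-\mu^{-2}\langle b_6\rangle-\mu'^{-2}\langle b_6'\rangle,\qquad\sigma\langle r\rangle=\mu^{-2}\langle b_6\rangle-\mu'^{-2}\langle b_6'\rangle,
\end{gathered}
\end{equation}
and the individual paths here are nonzero.

Now apply the loop relation at $c_4$ to $u_1+u_2$, working modulo $(\pi_1',\pi_2')$. The loops through $r$, $c_5$, $b_2$ contribute zero. So does the loop through $t$. Indeed, by \eqref{sl} and $\varphi$, the path $(b_6|c_4|t)$ is a multiple of $(b_6|b_7|t)$, and $(b_7|t|c_4)$ is a combination of valleys, which take values in the ideal $(\pi_1',\pi_2')$. The loop through $l$ sends each $u_i$ to $\pi_2u_1+\pi_1u_2$. The coefficient of $u_1$ therefore gives
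$$2\pi_2+\tfrac12\mu^2(\pi_1+\pi_2)-\tfrac32\mu'^2(\pi_1-\pi_2)=0 .$$
Hence $\mu^2=-2$ and $\mu'^2=-\frac23$. So $\langle c_5\rangle-\sigma\langle r\rangle=\langle b_6\rangle$. This is the only relation among these three paths, and $\varphi$ exchanges $r$ and $b_6$, so $\sigma=1$. Now \eqref{sl} and its image under $\varphi$ give the stated elements for $(r,b_6)$, $(r,b_6')$, $(c_4,b_7)$. Three of them are independent for the last pair, as required for five paths of rank two.

Finally, the loop relation applied to $u_1-u_2$ gives $3g_t(u_1-u_2)\equiv2\pi_2u_1-2\pi_1u_2\neq0$. So $(b_6'|c_4|t)$ is not a multiple of $(b_6'|b_7|t)$. By $\tau$ the converse holds too, so these two paths are independent. This proves the theorem for $n=3$.

We record a consequence. For $x,y$ of level $2$, the space $\N(x,y)$ on $\G_2$ comes from those elements just found that involve no vertex of level $3$, by Lemma \ref{general}(b). Inspecting the list shows:
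\begin{equation}\label{G2}
\text{on $\G_2$, the space $\N$ is spanned by $(b_8|b_7|b_6')$ and its reverse.}
\end{equation}
By $\perp$, the corresponding statement holds on $\G_4$.

\subsection{The quiver structure for $n=4$}\label{n4}
For the arrows among $a_5$, $b_7$, $b_8$ and the vertices of level $3$ we take components of the arrows on $\G_3$. Those not meeting $b_8$ are nonzero by $\varphi$, and those meeting $b_8$ are shown to be nonzero in (c) below. The arrows meeting level $4$ are chosen in (a) and (b). All other arrows are defined as images under $\varphi$. Taking components of the relations gives the table (ii) and the element $(b_8|s+b_7|c_6)$. Up to $\varphi$ and reversal, each pair of vertices falls under one of the following five cases.

\smallskip
\emph{(a) One end has level $4$ and the other has level $\geq3$.} If both have level $4$, apply \eqref{G2} and Lemma \ref{general}(b). The vertex $d_8$ has no path of length two to level $3$.

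For $x\neq d_7,d_8$ of level $4$, take the components of $\theta$ as the arrows from $x$ to the summands of $\E x$. Paths from $x$ to level $3$ through level $3$ are independent by Lemma \ref{level}(a). The naturality of $\theta$ expresses each path through level $4$ in terms of them. Explicitly, suppose that $\E$ sends the arrow $d_5\to d_6$ to the map whose components are $\kappa_y$ times the arrows $c_8\to y$, for $y=c_9,s,r$. After multiplying the arrow $d_6\to y$ by $\kappa_y$, naturality reads
$$(d_5|d_6|y)=\kappa_y^2(d_5|c_8|y),\qquad(d_6|d_5|c_8)=\textstyle\sum_y(d_6|y|c_8).$$
The arrows $d_5\to d_2$ and $d_3\to d_6'$ are handled in the same way. A common factor of the $\kappa_y$ is absorbed in the arrow of level $4$. For $d_3\to d_6'$, the squares for $s,t$ are in the ratio $1:-1$, by \eqref{fst} and Lemma \ref{sym}.

For $d_5\to d_6$, by Lemma \ref{sym} we may compute $\F(b_5|b_6|b_5)$ instead. Near $c_8$, the sheaf $\F b_6$ is given by a triple cover, and the arrow lands in the unramified sheet. So the terms through $c_9$ and $s$ have weights in the ratio $1:2$. In the normalization \eqref{cubic}, the loop is therefore proportional to $e_9+4e_s+\lambda e_l$ for some $\lambda$. Planes near $l$ contain no line of type $b_2$ or $b_3$, and away from those orbits $b_5$ is a smooth divisor in the closure of $b_6$. So the loop acts on $K_l(c_8)$ as multiplication by a cohomology class, and \eqref{cubic} forces $\lambda=-3$. In the final normalization the loop is $2(e_9+e_s-e_l)$. Thus $\kappa_9^2:\kappa_s^2:\kappa_r^2=1:1:-1$. This gives the second and third displayed lines in (iii), and shows that the $\kappa_y$ are nonzero.

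It remains to treat $x=d_7$. We have $d_7|_{V_3}=v^2(c_9+s)$, so $\Y^2$ vanishes for $(d_7,r)$ and $(d_7,t)$. The slice at $c_9$ is $\C^3$, in which $d_6$ and $d_6'$ live on the three axes and $d_7$ on the three coordinate planes. A vector $(u_1,u_2,u_3)$ at the origin is sent through $d_6$ to the sums $u_i+u_j$, and through $d_6'$ to the differences $u_i-u_j$. So $(c_9|d_6|d_7)$, $(s|d_6|d_7)$, $(s|d_6'|d_7)$ are nonzero. The last two lie in a space of dimension one, and we make them equal by rescaling the edge $d_7\e d_6'$.

\smallskip
\emph{(b) Both ends have level $3$.} By Lemma \ref{general}(b) and Proposition \ref{G3}, we need only examine the paths through level $4$. By \eqref{euler}, their restrictions to $V_3$ are nonzero multiples of components of $\xi-\gamma_1$. If a vertex has only one neighbor of level $4$, Lemma \ref{level}(b) shows that no new relation among its loops arises. What is left is the loops at $s$ and the pairs $(c_9,s)$, $(s,t)$, $(c_9,r)$, $(s,r)$.

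On the orbit $c_9$ we have $\E d_6=\C^3$ and $\E d_6'=\C^3\otimes\mathrm{sgn}$, and $\xi$ acts on both by the diagonal matrix of the three distinct weights of $W/U$. Its off-diagonal components with respect to $c_9+s$ and $s+t$ are nonzero. Its two compressions to $s$ have the same trace and opposite nonzero traceless parts. So there is no new relation for $(c_9,s)$, $(s,t)$, $(s,s)$. Next, $\Y^2(c_9,r)=0$.

The fiber of $\E d_6$ over $r$ is $\PP^2$, and the summand $r$ is spanned by $[\PP^2]$. The class $\xi$ sends $[\PP^2]$ to a nonzero multiple of the class of a line, which lies in $K_r(s)$. So $(s|d_6|r)$ is a nonzero multiple of $(s|c_8|r)$. We make the two equal by rescaling all edges from $d_2,d_5,d_6$ to level $3$ by a common factor, which does not affect (a).

\smallskip
\emph{(c) One end is $b_8$.} The pairs $(b_8,b_6)$ and $(b_8,b_6')$ follow from \eqref{G2}. For $(b_8,c_6)$ we have one relation between two paths, one of which is a valley. For the remaining pairs $(b_8,c_8)$ and $(b_8,b_8)$ we compute in $K_{b_8}$ with the natural arrows.

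Let $\Sigma=\PP(A)\times\PP(B)$, with hyperplane classes $h_A,h_B$, and put $h=h_A+h_B$. The fiber of $I_3(Z')$ over a point of $b_8$ is $\Sigma$, which is a triple cover of the fiber $\PP^3$ of $I_3(c_9)$. The fiber of $I_3(c_8)$ is $\PP^1\times\PP^1$, with hyperplane classes $h_1,h_2$. It maps onto the ramification divisor, of class $2h_A+h_B$, and $h_A,h_B$ pull back to $h_1,h_1+h_2$. The fiber of $I_3(c_7)$ is the diagonal of $\PP^1\times\PP^1$. Each fiber has a normal bundle of rank two, with Euler class $(\xi-\gamma_1)(\xi-\gamma_2)$, where $\xi=-h$ nonequivariantly.

The summand $b_8$ of $I_3(c_8)$ is spanned by $[\PP^1\times\PP^1]$, of norm $\int h^2=4$. The image of this class in $K_{b_8}(s)$ is
\begin{equation}\label{ram}
(2h_A+h_B)-\tfrac43h=\tfrac13(2h_A-h_B),
\end{equation}
and its image in $K_{b_8}(c_7)$ is the class of the diagonal. Both are nonzero, so the arrows $b_8\to s,c_7$ are nonzero, and by $\varphi$ so is $b_8\to b_7$. Sending the two classes back to $\PP^1\times\PP^1$ gives $\frac13(h_1-h_2)$ and $h_1+h_2$, which are independent. The third path to $c_8$ is a valley, so $\N(b_8,c_8)=0$.

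The coefficients of $\gamma_1+\gamma_2$ in the norms of the two classes are
$$\textstyle\frac19\int_\Sigma h(2h_A-h_B)^2=-\frac13\qquad\text{and}\qquad\int_{\text{diagonal}}h=3 .$$
The slice at $b_8$ is $\operatorname{Sym}^3A\otimes\C^2$, and the group acting on it has a character group of rank one. So the two weights are proportional, in the ratio $-1:9$. The final arrows are both $\sqrt2$ times the natural ones, so this ratio is unchanged. By invariance under $\varphi$, the space $\N(b_8,b_8)$ is spanned by $(b_8|9s+9b_7+c_7|b_8)$.

\smallskip
\emph{(d) The pair $(s,b_7)$.} There are three paths, through $c_8,c_6,b_8$, and none is a valley. We compute them in $K_{b_7}(s)$ with the natural arrows. A line of type $b_7$ meets $\Sigma$ in one point $p$. Over a curve in $\G_2$ transversal to $b_7$, the fibers $\Sigma$ of (c) therefore fit into the blow-up of $\Sigma\times\mathbb A^1$ at $(p,0)$. Its special fiber is the union of the exceptional divisor $P\cong\PP^3$ and the blow-up $\tilde\Sigma$ of $\Sigma$ at $p$, which meet in a plane $\Pi$. We now have $h=h_A+h_B-P$, and the ramification divisor has class $R=2h_A+h_B-P$.

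The group $H_4$ of the special fiber has a basis consisting of $\Pi$ and the classes $h_A,h_B$ on $\tilde\Sigma$. These have degrees $1,1,2$ over $\PP^3$, and a plane of $\PP^3$ pulls back to $h_A+h_B$. The components $P,\tilde\Sigma$ have degrees $1,2$. So the summand $b_7$ of $I_3(s)$ is spanned by $\zeta=2P-\tilde\Sigma$, which is linearly equivalent to $3P$.

Restriction from $Z'$ to $Z$ followed by the Gysin map is multiplication by $R$. Hence the sum of the three paths is the $s$-component of $R\zeta=3\Pi-2h_A-h_B$. This class has degree $-1$, so the sum is
$$3\Pi-2h_A-h_B+\tfrac13(h_A+h_B).$$
The path through $b_8$ is $\frac14\int R\zeta h^2=-\frac14$ times the class \eqref{ram}, that is, $-\frac1{12}(2h_A-h_B)$.

The summand $c_6$ of $Z$ is given by a family of curves of self-intersection $-2$. Their images in the special fiber are the strict transforms of the lines through $p$ in the plane $\{\mathrm{pt}\}\times\PP(B)$. They sweep out a surface of class $h_A-\Pi$, and $\zeta$ has degree $3$ on each of them. So the path through $c_6$ is $-\frac32(h_A-\Pi)$.

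By subtraction, the path through $c_8$ is $\frac32\Pi-\frac34h_B$. The only relation among the three is therefore $(b_7|c_8-c_6+9b_8|s)$. The final normalization multiplies all three paths by $2$, so this is the stated element.

\smallskip
\emph{(e) The other pairs} with one end in $\{d_i,d_6',c_9,s\}$ and the other in the image of this set under $\varphi$. Up to $\varphi$ and reversal, those with a common neighbor are
$$(d_5,b_5),\ (d_5,b_7),\ (c_9,b_5),\ (c_9,b_7),\ (c_9,a_5),\ (d_3,b_3),\ (d_3,b_7),\ (d_2,b_6),\ (d_6',b_6').$$
There are no valleys. By \eqref{E2} and the stalks of $o_3=c_9$, the relevant stalk polynomials are divisible by $v^3$. So $\Y^2=0$ in each case. This proves the theorem for $n=4$.

\subsection{The quiver structure for $n\geq5$}
For $n\geq7$ every edge is horizontal, and the theorem follows from Proposition \ref{G3} and \eqref{G2}.

Let $n=6$. Each $o_k$ has at most one neighbor of higher level, so Lemma \ref{level}(b) shows that no new relation among loops arises. The paths $(o_{k+1}|o_k|y)$ with $y$ of level $k$ are nonzero by Lemma \ref{level}(a). By $\varphi$, so are the paths $(o_{k-1}|o_k|y)$. Finally $\Y^2(o_k,o_{k+2})=0$, since the stalk polynomial is divisible by $v^4$.

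Let $n=5$. Taking components of the relations on $\G_3$ gives the table (ii). Up to $\varphi$ and reversal, either both ends have level $\geq3$, or the pair is $(d_7,b_7)$ or $(c_9,b_8)$.

Suppose first that both ends lie on the same level $\geq3$. By Lemma \ref{level}(b) there is no new relation among loops. The only other new path through a higher level is $(c_9|d_7|s)$. The functor $\varphi$ carries the pair $(c_9,s)$ to $(b_8,s)$. For the latter pair, the path through $b_7$ is a valley, and the path through $c_8$ is nonzero in $K_{b_8}$, being a multiple of the class \eqref{ram}. So the two paths are independent.

For ends on different levels, Lemma \ref{level}(a) handles the paths from $\bar a_3$ to level $4$ and from $d_7$ to level $3$. The remaining paths are $(d_7|s|b_7)$, $(c_9|c_8|b_8)$, and $(x|d_7|y)$ with $x\in\{\bar a_3,d_8,d_6,d_6'\}$ and $y\in\{c_9,s\}$. They fall into three groups.
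\begin{itemize}
\item By \eqref{stalk}, \eqref{E2} and Lemma \ref{EF}, $\Y^2$ vanishes for $(\bar a_3,c_9)$, $(\bar a_3,s)$, $(d_8,s)$, $(d_6',c_9)$, $(d_7,b_7)$.
\item The paths for $(d_6,s)$, $(d_6',s)$, $(d_6,c_9)$ are nonzero. Indeed, $\varphi$ carries the first two to paths covered by Lemma \ref{level}(a), and the third to a path covered by \eqref{G2}.
\item The paths $(d_8|d_7|c_9)$ and $(c_9|c_8|b_8)$ are nonzero. Each is, up to a scalar, the off-diagonal component of the class of a divisor in $\G_k$ acting on $I_k(o_k)=o_k+o_{k-1}$. This class sends the fundamental class of the fiber $\PP^{6-k}$, which spans the summand $o_{k-1}$, to a nonzero multiple of a hyperplane class.
\end{itemize}
This completes the proof of the Theorem on the Quiver Structure. \qed

\section{Local Cohomology Computations}\label{Local}
For $n=3$ and $n=4$, the complement of the dense orbit is the hypersurface defined by the hyperdeterminant $\Delta$. The only nonzero local cohomology module of $S$ with support in it is $H^1_\Delta(S)=S_\Delta/S$.

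\begin{prop}
For $n=3$, the module $H^1_\Delta(S)$ has length nine, and its socle filtration has the layers
$$c_8,\qquad c_5\oplus l\oplus r\oplus b_8,\qquad c_4\oplus b_7\oplus b_3,\qquad b_6'.$$
For $n=4$ it is uniserial, with composition factors $d_7,\ d_6',\ t,\ b_6',\ a_3,\ o$, starting from the socle.
\end{prop}

\begin{proof}
The module $S_\Delta$ is the direct image of $S$ from the dense orbit, so it is the injective hull of $S$ \cite[Lemma 2.4]{LRW}. The algebra of the quiver is quadratic, so the $j$-th layer above the socle is the space of combinations of paths of length $j$ from $S$ that lie in $\N$ in every two consecutive positions. We compute these spaces one step at a time from the theorem.

Let $n=3$. The paths $(c_9|c_8|y)$ in $\N$ are those with $y=c_5,l,r,b_8$. The elements of $\N$ that start at $c_8$ and pass only through these four vertices are spanned by
$$(c_8|l+r+c_5|c_4),\qquad(c_8|b_8+r+c_5|b_7),\qquad(c_8|c_5|b_3).$$
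The only combination that extends is the sum of the first two minus the third, followed by the arrows to $b_6'$. It lies in $\N$ in the last two positions because $\N$ contains $(l|c_4|b_6')$, $(b_8|b_7|b_6')$, $(r|c_4+b_7|b_6')$ and $(c_5|c_4+b_7-b_3|b_6')$. No single path $(c_4|b_6'|y)$ lies in $\N$, so the process stops.

For $n=4$ there is a unique extension at each step, given by $(d_8|d_7|d_6')$, $(d_7|d_6'|t)$, $(d_6'|t|b_6')$, $(t|b_6'|a_3)$ and $(b_6'|a_3|o)$. The loop $(a_3|o|a_3)$ is not in $\N$, so the process stops there.
\end{proof}

\begin{thebibliography}{BBD}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).
\bibitem[BLM]{BLM} A. Beilinson, G. Lusztig, R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990).
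\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem[Kat]{Kat} S. Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. 139 (2017).
\bibitem[LP]{LP} A. C. L\H{o}rincz, M. Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.
\bibitem[LRW]{LRW} A. C. L\H{o}rincz, C. Raicu, J. Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, Comm. Algebra 47 (2019).
\bibitem[LWa]{LWa} A. C. L\H{o}rincz, U. Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. 351 (2019).
\bibitem[LWe]{LWe} A. C. L\H{o}rincz, J. Weyman, \emph{Local cohomology on a subexceptional series of representations}, Ann. Inst. Fourier 73 (2023).
\bibitem[Lus]{Lus} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
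\bibitem[Par]{Par} P. G. Parfenov, \emph{Orbits and their closures in the spaces $\C^{k_1}\otimes\dots\otimes\C^{k_r}$}, Sb. Math. 192 (2001).
\bibitem[Per]{Per} M. Perlman, \emph{Equivariant $\D$-modules on $2\times2\times2$ hypermatrices}, J. Algebra 544 (2020); arXiv:1809.00352.
\bibitem[Rai]{Rai} C. Raicu, \emph{Characters of equivariant $\D$-modules on spaces of matrices}, Compos. Math. 152 (2016).
\bibitem[Vil]{Vil} K. Vilonen, \emph{Perverse sheaves and finite dimensional algebras}, Trans. Amer. Math. Soc. 341 (1994).
\end{thebibliography}

\end{document}
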